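\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{De Branges' Problem on Phase Functions\\ with Bounded Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lemma in de Branges' 1968 monograph asserts that every separated real sequence is the level set $\{\Theta=1\}$ of a meromorphic inner function with bounded derivative. Baranov showed that this is false, which left the problem of describing the sequences for which it is true. We give a necessary and sufficient condition, and it determines the best bound for the derivative up to an absolute factor. The problem asks for a phase function which increases by $2\pi$ between consecutive points, and we show that this value is critical. For any larger increment, or if an arbitrarily small error is allowed, solvability is equivalent to a simple geometric condition. The exact problem, on the other hand, can have different answers for two sequences with asymptotically equal gaps. We also solve it explicitly for all sequences with comparable neighbouring gaps, find the optimal growth of the derivative for general separated sequences, and extend Bergman's separation theorem for the zeros of extremal functions to all $0<p<\infty$.
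\end{abstract}

\section{Introduction}

For an entire function $f$ put $f^{\#}(z)=\overline{f(\overline z)}$. Let $HB$ be the class of entire functions $E$ without real zeros such that $|E^{\#}|<|E|$ in the upper half-plane $\C_+$. The quotient $\Theta=E^{\#}/E$ is a meromorphic inner function, and all nonconstant meromorphic inner functions arise in this way \cite{dB}. On the real line
\[
\Theta(x)=e^{i\varphi(x)},
\]
where the phase function $\varphi$ is smooth and increasing. The de Branges space $\mathcal H^p(E)$ consists of the entire functions $f$ for which $f/E$ and $f^{\#}/E$ lie in the Hardy space $H^p(\C_+)$, with norm $\norm{f/E}_p$. The choice $E(z)=e^{-i\pi z}$ gives the Paley-Wiener spaces and $\varphi(x)=2\pi x$.

Some basic features of the Paley-Wiener spaces survive precisely when $\varphi'$ is bounded. Dyakonov proved that, for $1<p<\infty$, this condition is equivalent both to the embedding $\mathcal H^p(E)\subset\mathcal H^\infty(E)$ and to a Bernstein inequality for $f/E$, see \cite{Dy1,Dy2}. Under the same condition Bergman \cite{Ber} used a version of H\"ormander's inequality to estimate the norm of the embedding and to study the extremal functions for point evaluation.

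Write $E=A+iB$ with $A$ and $B$ real entire. The role of the integers is played by the zero set of $B$,
\[
\{x\in\R:\Theta(x)=1\},
\]
which we call the spectrum of $\Theta$. If $\varphi'$ is bounded, the spectrum is separated. Lemma 16 in \cite{dB} asserts, in different language, that conversely every separated sequence is the spectrum of some $\Theta$ with $\varphi'\in L^\infty$. Baranov observed in 2011 that this fails for the positive integers, see \cite{Ru}. The question of which sequences do occur is the subject of Rupam's paper \cite{Ru} and of the survey \cite{PR}, and it is recalled in \cite{Ber}. Bounded gaps are known to suffice. Rupam gave two-sided counterexamples, and positive results for lacunary clusters and for sequences whose neighbouring gaps are comparable and obey additional growth conditions. To our knowledge no necessary and sufficient condition was known. Our aim is to provide one.

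Throughout, $\Lambda=\{\lambda_n\}$ is an infinite increasing sequence without finite accumulation points. It is either two-sided and indexed by $\mathbb Z$, or one-sided. After a reflection, a one-sided sequence is indexed by $n\geq1$. The gaps of $\Lambda$ are the components of $\R\setminus\Lambda$, so a one-sided sequence has an unbounded gap. Put
\[
\Delta_n=\lambda_{n+1}-\lambda_n,\qquad d_n=\min_{k\neq n}|\lambda_k-\lambda_n|,\qquad \delta=\inf_n d_n .
\]
Let $D(\Lambda)$ be the infimum of $\norm{\varphi'}_\infty$ over all $\Theta$ with spectrum $\Lambda$. We call $\Lambda$ separated if $\delta>0$ and \emph{admissible} if $D(\Lambda)<\infty$. The discrete Hilbert transform of a finitely supported sequence $g$ is
\[
\tilde g_n=\sum_{k\neq n}\frac{g_k}{\lambda_k-\lambda_n}.
\]
Our first main result describes the admissible sequences.

\begin{theorem}\label{thm:main}
A sequence $\Lambda$ is admissible if and only if it is separated and there is $K>0$ such that
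\begin{equation}\label{eq:criterion}
\sum_n\tilde g_n\leq K\sum_n d_n\Big(\sqrt{g_n^2+d_n^2\tilde g_n^2}-d_n\tilde g_n\Big)
\end{equation}
for every finitely supported real sequence $g$ with $\sum_n g_n=0$. If $K(\Lambda)$ is the infimum of such $K$, then
\[
\max\big(2\pi/\delta,\sqrt{K(\Lambda)}\big)\leq D(\Lambda)\leq 700\max\big(1/\delta,\sqrt{K(\Lambda)}\big).
\]
\end{theorem}

The series on the left in \eqref{eq:criterion} converges absolutely, since $\tilde g_n=O(\lambda_n^{-2})$, and the one on the right has nonnegative terms. For $\Lambda=\mathbb Z$ the left side vanishes. For the positive integers, take $g_1=-1$ and $g_n=1/N$ for $N<n\leq 2N$. The left side is then $\log N+O(1)$ while the sum on the right stays bounded, which recovers Baranov's example. The proof of the theorem also gives the following.

\begin{corollary}\label{cor:perturb}
If $\{\lambda_n\}$ is admissible, $\{\lambda_n'\}$ is separated and $\sup_n|\lambda_n'-\lambda_n|<\infty$, then $\{\lambda_n'\}$ is admissible.
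\end{corollary}

One would like to replace \eqref{eq:criterion} by a geometric condition. Our second main result shows that this becomes possible as soon as the equations $\varphi(\lambda_n)=2\pi n$ are relaxed, however slightly. Define
\[
\Gamma(\Lambda)=\sup_I\sum_{\lambda\in\Lambda\setminus\overline I}\ \int_I\frac{dx}{(x-\lambda)^2},
\]
where $I$ runs over the gaps. For a separated sequence, $\Gamma(\Lambda)<\infty$ simply means that
\[
\sup_I\sum_{0<\dist(\lambda,I)\leq|I|}\frac1{\dist(\lambda,I)}<\infty .
\]

\begin{theorem}\label{thm:geometric}
Let $\Lambda$ be separated, and let $\omega_n$ be real numbers with $2\pi\leq\omega_{n+1}-\omega_n\leq L$ for some $L$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma(\Lambda)<\infty$.
\item[(ii)] For every $\varepsilon>0$ there is a phase function $\varphi$, bounded on each gap, such that $\varphi'\in L^\infty$ and $|\varphi(\lambda_n)-\omega_n|\leq\varepsilon$ for all $n$.
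\end{enumerate}
If these conditions hold and $\inf_n(\omega_{n+1}-\omega_n)>2\pi$, then one can take $\varepsilon=0$.
\end{theorem}

\begin{corollary}\label{cor:insert}
A separated sequence can be made admissible by inserting a uniformly bounded number of points in each gap if and only if $\Gamma(\Lambda)<\infty$. In that case this can be done with exactly one new point in each bounded gap.
\end{corollary}

In particular, admissible sequences satisfy $\Gamma(\Lambda)<\infty$. This condition is unaffected if the gaps are multiplied by factors which are bounded above and below. The next result therefore shows that $\varepsilon=0$ cannot be allowed at the critical increment $2\pi$. It also shows that no condition on the asymptotic sizes of the gaps can replace \eqref{eq:criterion}.

\begin{theorem}\label{thm:unstable}
There are two-sided separated sequences $\Lambda$ and $\Lambda'$ with $\Delta_n'/\Delta_n\to1$ as $|n|\to\infty$, such that $\Lambda$ is admissible and $\Lambda'$ is not.
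\end{theorem}

The inequality $\varphi'\leq D$ is not a convex constraint on the function $A/B$. To prove Theorem \ref{thm:main} we show that it is equivalent, up to an absolute factor, to the requirement that the first two Laurent coefficients of $A/B$ at each pole lie in a certain ellipse. Duality then applies, in the spirit of the Helson-Szeg\H{o} theorem \cite{HS}. For Theorem \ref{thm:geometric} we place the zeros of $\Theta$ on a horizontal line. This is a familiar way to imitate an increasing function by a phase, compare \cite{HM}. Here it leaves an unbounded error, which we absorb by adding and deleting zeros.

\subsection{Applications and Related Results}

\subsubsection{Comparable Gaps}

We say that $\Lambda$ has comparable gaps if, for some $Q\geq1$,
\begin{equation}\label{eq:comparable}
Q^{-1}\leq\Delta_{n+1}/\Delta_n\leq Q\quad\text{for all }n.
\end{equation}
In \cite{Ru} this is combined with growth conditions such as $\Delta_n\geq c\log^2|\lambda_n|$. We settle the problem for the whole class.

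\begin{theorem}\label{thm:comparable}
Suppose $\Lambda$ satisfies \eqref{eq:comparable}.
\begin{enumerate}
\item[(a)] If $\Lambda$ is two-sided, then it is the spectrum of some $\Theta$ with
\[
C^{-1}\leq\Delta_n\varphi'(x)\leq C,\qquad\lambda_n\leq x\leq\lambda_{n+1},
\]
where $C$ depends only on $Q$. In particular, $\Lambda$ is admissible if and only if it is separated.
\item[(b)] If $\Lambda$ is one-sided, then it is admissible if and only if it is separated and $\sum_n(1+|\lambda_n|)^{-1}<\infty$.
\end{enumerate}
\end{theorem}

The estimate in (a) clearly forces \eqref{eq:comparable}. As an example, let $r_1>0$ and $r_{k+1}\geq2r_k$. The union of $\{-r_k\}$ and the positive integers is admissible exactly when $r_{k+1}/r_k$ is bounded, since otherwise $\Gamma(\Lambda)=\infty$.

\subsubsection{General Separated Sequences}

The next result is the sharp correction of de Branges' lemma when only separation is assumed.

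\begin{theorem}\label{thm:growth}
Let $W:[0,\infty)\to[1,\infty)$ be nondecreasing. Every separated sequence is the spectrum of some $\Theta$ with $\varphi'(x)=O(W(|x|))$ if and only if
\[
\int_1^\infty\frac{dx}{xW(x)}<\infty .
\]
\end{theorem}

\subsubsection{Extremal Functions}

Fix $\xi\in\R$. We call $f\in\mathcal H^p(E)$ extremal if it has the least norm among the functions with $f(\xi)=1$. For $p=2$ the zeros of $f$, together with $\xi$, form the spectrum of $\overline{\Theta(\xi)}\Theta$. Thus Theorem \ref{thm:main} describes the infinite sets which arise in this way when $\varphi'\in L^\infty$. For other exponents, Bergman \cite{Ber} proved that the zeros are separated if $\varphi'\in L^\infty$ and $p\geq1$, and left the range $p<1$ open. In Paley-Wiener spaces separation was proved for $p\geq1/2$ in \cite{BCOS}; see \cite{BOS} for finer results when $p\geq1$. We remove the restriction on $p$, by an argument which is independent of the preceding theorems.

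\begin{theorem}\label{thm:zeros}
Let $E\in HB$, $\varphi'\in L^\infty$ and $0<p<\infty$. The zeros of any extremal function in $\mathcal H^p(E)$ are real and simple, and their mutual distances are at least
\[
\frac{\min(p,1/2)}{6\norm{\varphi'}_\infty}.
\]
\end{theorem}

\subsection*{Notation}

The letters $C$ and $c$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$. The indicator of a set or condition $S$ is $1_S$.

\section{Proof of Theorem \ref{thm:main}}

Put $m=A/B=i(1+\Theta)/(1-\Theta)$. By the Herglotz representation, the meromorphic inner functions with spectrum $\Lambda$ correspond exactly to the functions
\begin{equation}\label{eq:herglotz}
m(z)=\alpha+\beta z+\sum_n\sigma_n\Big(\frac1{\lambda_n-z}-\frac{\lambda_n}{1+\lambda_n^2}\Big)
\end{equation}
with $\alpha\in\R$, $\beta\geq0$, $\sigma_n>0$ and $\sum\sigma_n/(1+\lambda_n^2)<\infty$. On the real line $m=-\cot(\varphi/2)$, and so
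\begin{equation}\label{eq:phase}
\varphi'=\frac{2m'}{1+m^2},\qquad\sigma_n=\frac2{\varphi'(\lambda_n)} .
\end{equation}
We write
\[
m_n(z)=m(z)-\frac{\sigma_n}{\lambda_n-z},\qquad h_n=m_n(\lambda_n).
\]
Thus $m_n'(x)=\beta+\sum_{k\neq n}\sigma_k(\lambda_k-x)^{-2}$, and for $l\neq n$
\begin{equation}\label{eq:difference}
\frac{h_l-h_n}{\lambda_l-\lambda_n}=\beta-\frac{\sigma_l+\sigma_n}{(\lambda_l-\lambda_n)^2}+\sum_{k\neq l,n}\frac{\sigma_k}{(\lambda_k-\lambda_l)(\lambda_k-\lambda_n)} .
\end{equation}
If $|l-n|=1$, all terms of the last sum are positive.

\subsection{Reduction to the Poles}

\begin{lemma}\label{lem:necessary}
If $\varphi'\leq D$, then $\beta=0$ and, for all $n$,
\[
\frac2D\leq\sigma_n\leq\frac D2d_n^2,\qquad h_n^2\leq\frac D2\sigma_n .
\]
\end{lemma}

\begin{proof}
The first inequality is contained in \eqref{eq:phase}. At a real zero $\mu$ of $m$ we have
\begin{equation}\label{eq:atzero}
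\frac{\sigma_n}{(\mu-\lambda_n)^2}\leq m'(\mu)\leq\frac D2 .
\end{equation}
Every bounded gap contains such a zero, which gives the second inequality. Suppose $h_n>0$. In the gap to the right of $\lambda_n$ we have $m(x)\geq h_n-\sigma_n/(x-\lambda_n)$. Hence this gap, bounded or not, contains a zero $\mu$ with $\mu-\lambda_n\leq\sigma_n/h_n$, and \eqref{eq:atzero} gives $h_n^2\leq D\sigma_n/2$. If $h_n<0$ we use the gap to the left.

Finally, the Herglotz measure of $-1/m$ has the mass $1/m'(\mu)\geq2/D$ at each of the infinitely many zeros of $m$. If $\beta$ were positive, its total mass would be $\lim_{y\to\infty}y\im(-1/m(iy))=1/\beta<\infty$. Thus $\beta=0$.
\end{proof}

These conditions at the poles control $\varphi'$ on the whole line.

\begin{lemma}\label{lem:sufficient}
Suppose $|h_n|\leq Md_n$ and $\sigma_n\leq Md_n^2$ for all $n$. Then $m_n'(\lambda_n)\leq9M$. Moreover, if $\lambda_n$ is a point of $\Lambda$ closest to $x\in\R$, then
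\[
\varphi'(x)\leq216M+8\,\frac{1+h_n^2}{\sigma_n}.
\]
\end{lemma}

\begin{proof}
Choose $l$ with $|\lambda_l-\lambda_n|=d_n$. Since $d_l\leq d_n$, equation \eqref{eq:difference} gives
\[
\beta+\sum_{k\neq l,n}\frac{\sigma_k}{(\lambda_k-\lambda_l)(\lambda_k-\lambda_n)}\leq4M .
\]
Here $|\lambda_k-\lambda_l|\leq2|\lambda_k-\lambda_n|$, so $m_n'(\lambda_n)\leq8M+\sigma_l/d_n^2\leq9M$.

For the second claim we may assume $t=|x-\lambda_n|>0$. If $s$ lies between $\lambda_n$ and $x$, then $|\lambda_k-\lambda_n|\leq2|\lambda_k-s|$ for all $k$, and hence $m_n'(s)\leq36M$. It follows that
\[
m'(x)\leq\frac{\sigma_n}{t^2}+36M,\qquad\frac{\sigma_n}t\leq|m(x)|+|h_n|+36Mt .
\]
Either $\sigma_n/t^2\leq72M$, or the last term is at most $\sigma_n/(2t)$. In the latter case
\[
\frac{\sigma_n}{t^2}\leq\frac{4(|m(x)|+|h_n|)^2}{\sigma_n}\leq4(1+m(x)^2)\frac{1+h_n^2}{\sigma_n}.
\]
The claim now follows from \eqref{eq:phase}.
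\end{proof}

\subsection{Duality}

Let $\Lambda$ be separated, and let $g$ be as in Theorem \ref{thm:main}. If $\beta=0$, then \eqref{eq:herglotz} and the antisymmetry of the kernel give
\begin{equation}\label{eq:antisymmetry}
\sum_ng_nh_n=-\sum_n\sigma_n\tilde g_n .
\end{equation}
For $D>0$ consider the ellipses
\[
\mathcal E_n=\{(v,s)\in\R^2:v^2+s^2/d_n^2\leq2Ds\}.
\]
They contain the origin. In the coordinates $(v,s/d_n)$, the set $\mathcal E_n$ is the disc with centre $(0,Dd_n)$ and radius $Dd_n$. Therefore
\begin{equation}\label{eq:support}
\max_{(v,s)\in\mathcal E_n}(-g_nv-\tilde g_ns)=Dd_n\Big(\sqrt{g_n^2+d_n^2\tilde g_n^2}-d_n\tilde g_n\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\Theta$ has spectrum $\Lambda$ and $\varphi'\leq D$. Then $\delta\geq2\pi/D$. Put $s_n=\sigma_n-1/D$. By Lemma \ref{lem:necessary} we have $s_n\geq\sigma_n/2$, $h_n^2\leq Ds_n$ and $s_n^2/d_n^2\leq Ds_n$. Thus $(h_n,s_n)\in\mathcal E_n$. By \eqref{eq:antisymmetry},
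\[
\frac1D\sum_n\tilde g_n=\sum_n(-g_nh_n-\tilde g_ns_n),
\]
and \eqref{eq:support} gives \eqref{eq:criterion} with $K=D^2$.

Conversely, suppose that $D\geq1/\delta$ and that \eqref{eq:criterion} holds with $K=D^2$. Fix a finite set $F$ of indices. To each $\alpha\in\R$ and each finitely supported sequence of pairs $(v_n,s_n)\in\mathcal E_n$ we associate the function \eqref{eq:herglotz} with $\beta=0$ and $\sigma_n=s_n+1/D$. The vectors $(h_n-v_n)_{n\in F}$ obtained in this way form a convex set $V\subset\R^F$.

We claim that $0\in\overline V$. Otherwise there is a real sequence $g$, supported on $F$, such that $\sup_V\sum g_n(h_n-v_n)<0$. As $\alpha$ is arbitrary, $\sum g_n=0$. By \eqref{eq:antisymmetry} and \eqref{eq:support} the supremum equals
\[
-\frac1D\sum_n\tilde g_n+D\sum_nd_n\Big(\sqrt{g_n^2+d_n^2\tilde g_n^2}-d_n\tilde g_n\Big),
\]
which is nonnegative by assumption. This proves the claim.

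Letting $F$ exhaust the index set, we obtain functions $m^{(j)}$ such that, for each $n$, the distance from $(h_n^{(j)},\sigma_n^{(j)}-1/D)$ to $\mathcal E_n$ tends to zero. By \eqref{eq:difference}, for one fixed pair of consecutive indices, the sums $\sum_k\sigma_k^{(j)}/(1+\lambda_k^2)$ are bounded. Since $h_n^{(j)}$ is bounded in $j$, so is $\alpha^{(j)}$. Hence a subsequence of $m^{(j)}$ converges locally uniformly in $\C\setminus\Lambda$. The Laurent coefficients converge as well, so the limit has the form \eqref{eq:herglotz} with $(h_n,\sigma_n-1/D)\in\mathcal E_n$ for all $n$. Using $Dd_n\geq1$ we get
\[
|h_n|\leq Dd_n,\qquad\sigma_n\leq3Dd_n^2,\qquad\frac{1+h_n^2}{\sigma_n}\leq3D .
\]
Lemma \ref{lem:sufficient} with $M=3D$ gives $\varphi'\leq672D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perturb}]
Let $m$ correspond to an inner function with spectrum $\{\lambda_n\}$ and $\varphi'\in L^\infty$. By Lemmas \ref{lem:necessary} and \ref{lem:sufficient}, $\beta=0$ and $m_n'(\lambda_n)\leq C$. Replace each $1/(\lambda_n-z)$ in \eqref{eq:herglotz} by $1/(\lambda_n'-z)$. Since $|\lambda_k'-\lambda_n'|\asymp|\lambda_k-\lambda_n|$, this changes $d_n$ by a bounded factor and $h_n$ by at most $Cm_n'(\lambda_n)\leq C$. Hence Lemma \ref{lem:sufficient} applies to the new function and gives a uniform bound for its phase derivative.
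\end{proof}

\section{Proofs of Theorems \ref{thm:geometric} and \ref{thm:growth}}

\subsection{Necessity of the Geometric Condition}

Every phase function satisfies
\begin{equation}\label{eq:clark}
\varphi'(x)\geq\sum_{t:\,\Theta(t)=-\Theta(x)}\frac4{\varphi'(t)(t-x)^2},\qquad x\in\R .
\end{equation}
Indeed, after multiplying $\Theta$ by a unimodular constant we may assume $\Theta(x)=-1$. Then $m(x)=0$ and $\varphi'(x)=2m'(x)$, so \eqref{eq:clark} follows from \eqref{eq:herglotz} and \eqref{eq:phase}.

\begin{lemma}\label{lem:gamma}
Let $\varphi$ be a phase function with $\varphi'\leq D$. Suppose $\varphi$ increases by at most $L$ on each gap of $\Lambda$, and by at least $\pi$ on each bounded gap. Then $\Gamma(\Lambda)\leq DL/2$.
\end{lemma}

\begin{proof}
Let $x$ lie in a gap $I$, and let $\mu_1<\mu_2<\dots$ be the points of $\Lambda$ to the right of $\overline I$. There are $t_j\in(x,\mu_{2j-1}]$ with $\varphi(t_j)=\varphi(x)+(2j-1)\pi$. Hence $\sum(\mu_j-x)^{-2}\leq2\sum(t_j-x)^{-2}$. The points to the left are treated in the same way, and \eqref{eq:clark} yields
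\[
\sum_{\lambda\in\Lambda\setminus\overline I}\frac1{(x-\lambda)^2}\leq\frac D2\varphi'(x).
\]
Now integrate over $I$.
\end{proof}

With $\varepsilon=\pi/2$, the lemma shows that (ii) implies (i) in Theorem \ref{thm:geometric}.

\subsection{Construction of the Phase}

Assume (i). After a dilation we may suppose $\delta\geq1$. Put
\[
\eta=\inf_n(\omega_{n+1}-\omega_n)-2\pi\geq0 .
\]
For every small $y>0$ we construct a phase function, bounded on each gap, such that
\begin{equation}\label{eq:goal}
\varphi'\leq C/y,\qquad|\varphi(\lambda_n)-\omega_n|\leq\max(0,Cy-\eta/2).
\end{equation}
In this subsection the constants depend only on $L$ and $\Gamma(\Lambda)$. Thus \eqref{eq:goal} gives both (ii) and the last assertion of Theorem \ref{thm:geometric}.

\medskip
\emph{The multiplicities.} Let $h_n$ be the numbers associated with \eqref{eq:herglotz} for $\alpha=\beta=0$ and $\sigma_n=(\omega_{n+1}-\omega_{n-1})/(4\pi)$. In the one-sided case we set $\omega_0=\omega_1-L$ and $h_0=h_1$. From \eqref{eq:difference} we obtain
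\begin{equation}\label{eq:hbounds}
|h_{n+1}-h_n|\leq C,\qquad|h_l-h_n|\leq C\log(2+|\lambda_l-\lambda_n|).
\end{equation}
The first estimate uses $\Gamma(\Lambda)<\infty$. The second uses only separation: with $R=|\lambda_l-\lambda_n|$,
\[
\sum_{k\neq l,n}\frac R{|\lambda_k-\lambda_l||\lambda_k-\lambda_n|}\leq C\sum_{j\geq1}\frac R{j(j+R)}\leq C\log(2+R).
\]
Put $\omega_n^*=\omega_n-2yh_n$, and choose integers $N_n$ with
\[
\big|2\pi N_n-\tfrac12(\omega_n^*+\omega_{n+1}^*)\big|\leq\pi .
\]
Let $j_n=N_n-N_{n-1}$ and $\gamma_n=\omega_n^*-2\pi N_{n-1}$. Since $\omega_{n+1}^*-\omega_n^*\geq2\pi+\eta-Cy$, we have
\begin{equation}\label{eq:margin}
\gamma_n\geq\eta/2-Cy,\qquad2\pi j_n-\gamma_n\geq\eta/2-Cy .
\end{equation}
For small $y$ the integers $j_n$ are therefore nonnegative, and clearly $j_n\leq C$.

We shall need that $j_k-\sigma_k$ has a bounded discrete Hilbert transform. Write $N_n=(\omega_n+\omega_{n+1})/(4\pi)+r_n$. Then $j_k-\sigma_k=r_k-r_{k-1}$, and $|r_k+yh_k/\pi|\leq C$. By \eqref{eq:hbounds}, the telescoping sums
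\[
S_n(t)=\sum_{0<\lambda_k-\lambda_n\leq t}(j_k-\sigma_k)
\]
satisfy $|S_n(t)|\leq C\log(2+t)$. By partial summation, the series $\sum_{k>n}(j_k-\sigma_k)/(\lambda_k-\lambda_n)$ converges to $\int_1^\infty S_n(t)t^{-2}\,dt$. The terms with $k<n$ are handled likewise, and we conclude that
\begin{equation}\label{eq:rounding}
\Big|\sum_{k\neq n}\frac{j_k-\sigma_k}{\lambda_k-\lambda_n}\Big|\leq C .
\end{equation}

\medskip
\emph{The positions.} For a sequence $t=(t_k)$ in $[-1/4,1/4]$, consider a Blaschke product with a zero of multiplicity $j_k$ at $\lambda_k+t_k+iy$ for each $k$. It is meromorphic, and
\[
\varphi'(x)=\sum_k\frac{2yj_k}{(x-\lambda_k-t_k)^2+y^2}\leq\frac Cy .
\]
A zero at $x_0+iy$ contributes $\kappa(x-x_0)$ to the phase, where
\[
\kappa(s)=\pi+2\arctan(s/y).
\]
For $s\neq0$ this equals $2\pi1_{s>0}-2\arctan(y/s)$. Thus, for $k\neq n$,
\[
\kappa(\lambda_n-\lambda_k-t_k)=2\pi1_{k<n}+\frac{2y}{\lambda_k-\lambda_n}+\epsilon_{nk}(t_k),\qquad|\epsilon_{nk}|\leq\frac{Cy}{(\lambda_k-\lambda_n)^2}.
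\]
Insert this in the absolutely convergent series for $\varphi(\lambda_n)-\varphi(\lambda_l)$. We find that, up to a constant independent of $n$,
\begin{equation}\label{eq:phasevalue}
\varphi(\lambda_n)=2\pi N_{n-1}+j_n\kappa(-t_n)+2yh_n+e_n(t),
\end{equation}
where
\[
e_n(t)=2y\sum_{k\neq n}\frac{j_k-\sigma_k}{\lambda_k-\lambda_n}+\sum_{k\neq n}j_k\epsilon_{nk}(t_k).
\]
We choose the unimodular factor of the Blaschke product, and the branch of $\varphi$, so that the constant is zero. By \eqref{eq:rounding}, $|e_n(t)|\leq Cy$. Equation \eqref{eq:phasevalue} now reads
\[
\varphi(\lambda_n)-\omega_n=j_n\kappa(-t_n)-(\gamma_n-e_n(t)).
\]

Let $T_n(t)$ be the point $s\in[-1/4,1/4]$ for which $j_n\kappa(-s)$ is closest to $\gamma_n-e_n(t)$, with $T_n(t)=0$ if $j_n=0$. The map $T=(T_n)$ is continuous in the product topology, so it has a fixed point by the Schauder-Tychonoff theorem. As $s$ runs over $[-1/4,1/4]$, the values $j_n\kappa(-s)$ cover the interval $[8yj_n,(2\pi-8y)j_n]$. In view of \eqref{eq:margin}, the fixed point satisfies \eqref{eq:goal}.

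Lastly, in the one-sided case the increment of $\varphi$ on the unbounded gap is
\[
\sum_kj_k\kappa(\lambda_1-\lambda_k-t_k)\leq C+Cy\sum_{k\geq2}\frac1{\lambda_k-\lambda_1}\leq C+Cy\,\Gamma(\Lambda).
\]
This completes the proof of Theorem \ref{thm:geometric}. Corollary \ref{cor:insert} follows from the case $\omega_n=4\pi n$ together with Lemma \ref{lem:gamma}.

\subsection{Growth of the Derivative}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Suppose the integral converges, so that $v(t)=1/((1+t)W(t/3))$ is decreasing and integrable. Given a separated sequence, put $\sigma_n=1/W(|\lambda_n|/3)$ and $m(z)=\sum\sigma_n/(\lambda_n-z)$. For $k\neq n$,
\[
\frac{\sigma_k}{|\lambda_k-\lambda_n|}\leq Cv(|\lambda_k|)+Cv(|\lambda_k-\lambda_n|),
\]
so the numbers $h_n$ are bounded. Lemma \ref{lem:sufficient} gives $\varphi'(x)\leq CW(|\lambda_n|/3)$, where $\lambda_n$ is closest to $x$. For large $|x|$ we have $|\lambda_n|\leq3|x|$, as required.

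Conversely, suppose the spectrum consists of the positive integers and $\varphi'(x)\leq CW(|x|)$. For $x<0$, each interval $[n,n+1)$ with $n\geq1$ contains a point where $\Theta$ equals $-\Theta(x)$. Integrating \eqref{eq:clark} over the negative axis, we obtain
\[
2\pi\geq c\sum_{n\geq1}\frac1{(n+1)W(n+1)} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:unstable}}

The points of $\Lambda$ will come in pairs at distance $1$, which forces $\sigma_n\asymp1$ and $h_n=O(1)$. We arrange them so that $h_n$ follows a symmetric random walk, stopped when it leaves a bounded interval. A small relative change in the gaps then creates a drift which no choice of the masses can remove.

For a set $X\subset\R$ and weights $s_q$, $q\in X$, write
\[
U_X^s(x)=\sum_{q\in X\setminus\{x\}}\frac{s_q}{q-x}.
\]
We omit the superscript when all weights are $1$.

\begin{lemma}\label{lem:block}
Let $M\geq100$ be an even integer and $\eta=M^{-1/2}$. There are finite sets $X$ and $X'$ with the following properties.
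\begin{enumerate}
\item[(1)] They have the same cardinality, minimum and maximum. Their gaps have length at least $3$, and the length of each bounded gap of $X'$, divided by that of the corresponding gap of $X$, lies in $[1-2\eta,1+2\eta]$.
\item[(2)] $|U_X|\leq3$ on $X$.
\item[(3)] $\max_{X'}U_{X'}^s\geq\sqrt M/16-1$ whenever $1\leq s_q\leq M$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros $x_i$ of the Hermite polynomial of degree $N$ satisfy Stieltjes' relations $\sum_{k\neq i}(x_i-x_k)^{-1}=x_i$. They have modulus at most $\sqrt{2N+1}$, and their mutual distances are at least $\pi/\sqrt{2N+1}$, see \cite[Chapter VI]{Sz}. Multiplying them by $\sqrt{2N+1}$ we obtain a symmetric set $Z_N\subset[-3N,3N]$, with $N$ points and gaps longer than $3$, such that $|U_{Z_N}|\leq1$ on $Z_N$. Define $r=r(N)>3N$ by
\[
U_{Z_N}(-r)=-U_{Z_N}(r)=1/M .
\]
Then $(M-3)N\leq r\leq(M+3)N$, and so $3N\leq\eta r/2$. The translate $Z_N'=Z_N-\eta r$ lies in $[-3\eta r/2,-\eta r/2]$. Hence, for any weights $s_q\geq1$,
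\begin{equation}\label{eq:drift}
\frac{U^s_{Z_N'}(-r)+U^s_{Z_N'}(r)}2=\sum_{q\in Z_N'}\frac{s_q|q|}{r^2-q^2}\geq\frac{N\eta}{2r}\geq\frac\eta{4M}.
\end{equation}

Put $J=M^2/2$. For integers $0\leq j\leq J$ and $|k|\leq M$ we define sets $X_{j,k}$ and $X'_{j,k}$, a probability measure $\nu_{j,k}$ on $X'_{j,k}$, and a number $T_{j,k}$. If $j=0$ or $|k|=M$, both sets are $\{0\}$ and $T_{j,k}=0$. Otherwise, with a large $N$ depending on $j$ and $k$, let
\begin{align*}
X_{j,k}&=(X_{j-1,k+1}-r)\cup Z_N\cup(X_{j-1,k-1}+r),\\
X'_{j,k}&=(X'_{j-1,k+1}-r)\cup Z_N'\cup(X'_{j-1,k-1}+r),\\
T_{j,k}&=1+\tfrac12(T_{j-1,k+1}+T_{j-1,k-1}),
\end{align*}
and let $\nu_{j,k}$ be the average of the corresponding translates of $\nu_{j-1,k+1}$ and $\nu_{j-1,k-1}$. We claim that the degrees $N$ can be chosen so that (1) holds for each pair of sets, and
\begin{align}
|k/M+U_{X_{j,k}}|&\leq2+j/J\quad\text{on }X_{j,k},\label{eq:induct1}\\
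\int U^s_{X'_{j,k}}\,d\nu_{j,k}&\geq\frac\eta{4M}T_{j,k}-j/J\quad\text{if }1\leq s_q\leq M.\label{eq:induct2}
\end{align}
This is clear when $j=0$ or $|k|=M$. In the inductive step the sets with first index $j-1$ are fixed and $N\to\infty$. The contribution of either outer part at the points of the other two parts tends to zero. The contribution of the middle part at a point of an outer part differs by $O(N/r^2)$ from its value at $-r$ or $r$, respectively. Both statements are uniform in the weights. For large $N$ the total error is below $1/J$. Thus \eqref{eq:induct1} follows from the choice of $r$ and the bound for $U_{Z_N}$ on $Z_N$, while \eqref{eq:induct2} follows from \eqref{eq:drift}. The two new gaps of $X_{j,k}$ are longer than $r/2$ and change by $\eta r$, which gives (1).

Take $X=X_{J,0}$ and $X'=X'_{J,0}$. Then (1) and (2) hold. The recursion shows that $T_{J,0}$ is the expectation of $\min(\tau,J)$, where $\tau$ is the time at which simple random walk started at $0$ first reaches $\pm M$. By Kolmogorov's inequality, the probability that $\tau\leq J$ is at most $J/M^2=1/2$. Hence $T_{J,0}\geq M^2/4$, and \eqref{eq:induct2} gives (3).
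\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
For each even $M\geq100$, translate the two sets of Lemma \ref{lem:block} by a common number. Let $P$ be the union of the translates of the sets $X$, and $P'$ that of the sets $X'$. We place these blocks alternately to the right and to the left of all previous ones, at a distance of at least $2^M$ times the number of points used so far, the new block included. At any point of $P$ or $P'$, the sum of the reciprocal distances to the points of the other blocks is then at most $1$. Put
\[
\Lambda=P\cup(P+1),\qquad\Lambda'=P'\cup(P'+1),
\]
and give corresponding points the same index. Both sequences have $d_n=1$ for all $n$, and for both the series $\sum(1+|\lambda_n|)^{-1}$ converges. By (1), $\Delta_n'/\Delta_n\to1$.

For $m(z)=\sum1/(\lambda_n-z)$ we have $h_n=2U_P(q)+O(1)$ when $\lambda_n\in\{q,q+1\}$, $q\in P$. This is bounded by (2), so $\Lambda$ is admissible by Lemma \ref{lem:sufficient}.

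Suppose $\Lambda'$ were the spectrum of some $\Theta$ with $\varphi'\leq D$. By Lemma \ref{lem:necessary}, the masses lie in $[2/D,D/2]$ and the sums $\sum_{k\neq n}\sigma_k/(\lambda_k'-\lambda_n')$ are bounded, since they differ from $h_n$ by a constant. For $q\in P'$ let $s_q$ be $D/4$ times the sum of the masses at $q$ and $q+1$. Then $1\leq s_q\leq D^2/4$, and $U^s_{P'}$ is bounded on $P'$. The interactions between different blocks are bounded as well, so this contradicts (3) for large $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:comparable}}

In this section we assume \eqref{eq:comparable}. Write $I_j=[\lambda_j,\lambda_{j+1}]$ and $z_j=(\lambda_j+\lambda_{j+1})/2+i\Delta_j$. Then
\begin{equation}\label{eq:whitney}
\Delta_k\leq Q|t-z_j|,\qquad t\in I_k .
\end{equation}
This is clear if $|k-j|\leq1$. Otherwise a neighbour of $I_k$ lies between $I_k$ and $I_j$.

We shall start from a bounded Herglotz function and move its mass in each gap to the two endpoints. The error is governed by a potential with kernel $|t-z|^{-2}$, which can be unbounded if the mass is divided in a fixed proportion. We let the proportion depend on the potential itself and use the maximum principle.

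\begin{lemma}\label{lem:discretize}
Let $0\leq w\leq1$ be measurable, put $w_j=\int_{I_j}w\,dt$, and let $F$ be a finite interval of indices. There are $\theta_j\in[0,1]$, $j\in F$, with $|\theta_j-\theta_{j-1}|\leq1/2$, such that the measure
\[
\tau=\sum_{j\in F}\big(\theta_jw_j\delta_{\lambda_j}+(1-\theta_j)w_j\delta_{\lambda_{j+1}}-1_{I_j}w\,dt\big)
\]
satisfies $|\int(t-z_k)^{-1}d\tau(t)|\leq C$ for all $k$. The constant depends only on $Q$.
\end{lemma}

\begin{proof}
All constants in the proof depend only on $Q$. For arbitrary $\theta\in[0,1]^F$ put
\[
\psi(t)=\tau((-\infty,t]),\qquad V(z)=\int_\R\frac{\psi(t)}{|t-z|^2}\,dt .
\]
In the interior of $I_j$, $j\in F$, we have $\psi(t)=\theta_jw_j-\int_{\lambda_j}^tw$, and $\psi$ vanishes outside these intervals. Thus $|\psi|\leq\Delta_j$ almost everywhere on $I_j$. By \eqref{eq:whitney}, $|\psi(t)|\leq Q|t-z_k|$ for almost all $t$ and all $k$. Integration by parts gives
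\begin{equation}\label{eq:cauchyV}
\Big|\int\frac{d\tau(t)}{t-z_k}-V(z_k)\Big|\leq\int_\R\frac{2\Delta_k|\psi(t)|}{|t-z_k|^3}\,dt\leq2\pi Q .
\end{equation}
Similarly, if $|z-z_j|\leq C\Delta_j$, and $|t-z|\geq c\Delta_j$ for all $t$ in a set $S\subset\R$, then
\begin{equation}\label{eq:move}
\Big|\int_S\psi(t)\Big(\frac1{|t-z|^2}-\frac1{|t-z_j|^2}\Big)dt\Big|\leq C\int_\R\frac{\Delta_j\,dt}{|t-z_j|^2}\leq C .
\end{equation}
In particular there is $M>0$, independent of $\theta$, such that $|V(z_j)-V(z_{j-1})|\leq M$.

Let $\chi$ equal $1$ on $(-\infty,-M]$, equal $0$ on $[M,\infty)$, and be linear in between. By Brouwer's theorem we can choose $\theta$ so that
\[
\theta_j=\chi(V(z_j)),\qquad j\in F .
\]
Then $|\theta_j-\theta_{j-1}|\leq1/2$. By \eqref{eq:cauchyV} it remains to bound $V(z_k)$. We prove the upper bound; the lower bound is obtained by applying the same argument to $-\psi$.

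Let $G$ be the set of $j\in F$ with $V(z_j)\leq M$. For the other $j\in F$ we have $\theta_j=0$, and so
\begin{equation}\label{eq:sign}
\psi\leq0\quad\text{almost everywhere outside }\bigcup_{j\in G}I_j .
\end{equation}
Consider the open set
\[
\Omega=\{z\in\C_+:\dist(z,I_j)>\Delta_j/(2Q)\text{ for all }j\in G\}.
\]
By \eqref{eq:whitney} it contains every $z_k$. Let $z\in\partial\Omega\cap\C_+$, and choose $j\in G$ with $\dist(z,I_j)=\Delta_j/(2Q)$. An interval $I_k$ with $|k-j|\leq1$ contributes at most $4Q^2$ to $V(z)$ if $k\in G$, and a nonpositive amount otherwise. Its contribution to $V(z_j)$ has modulus at most $Q^2$. On the remaining intervals $|t-z|\geq\Delta_j/(2Q)$, so \eqref{eq:move} applies. Hence
\[
V(z)\leq V(z_j)+C\leq M+C=:M_1 .
\]
The function $V(z)\im z$ is $\pi$ times the Poisson integral of the bounded function $\psi$. Therefore $(V(z)-M_1)\im z$ is harmonic and bounded above. We have shown that it is nonpositive on $\partial\Omega\cap\C_+$, and by \eqref{eq:sign} its upper limit is nonpositive at each point of $\partial\Omega\cap\R$. The maximum principle, with the exceptional boundary point $\infty$, gives $V\leq M_1$ in $\Omega$.
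\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparable}]
Let $m_0$ be a bounded Herglotz function whose density $w=\pi^{-1}\im m_0$ is at most $1$ and vanishes on the unbounded gap, if there is one. With $\tau$ as in Lemma \ref{lem:discretize}, the functions $m_0(z)+\int(t-z)^{-1}d\tau(t)$ are Herglotz functions and are uniformly bounded at the points $z_j$. Let $F$ exhaust the index set and pass to a locally uniform limit $m$. The measures converge vaguely, so the measure of $m$ is $\sum\sigma_n\delta_{\lambda_n}$. Since
\[
\theta_nw_n+(1-\theta_{n-1})w_{n-1}\geq(1+\theta_n-\theta_{n-1})\min(w_{n-1},w_n),
\]
we obtain
\begin{equation}\label{eq:limit}
|m(z_j)|\leq C,\qquad\tfrac12\min(w_{n-1},w_n)\leq\sigma_n\leq Cd_n .
\end{equation}
At the first point of a one-sided sequence the lower bound is omitted.

Let $x\in I_j$, and let $\lambda_n$ be an endpoint of $I_j$ closest to $x$. Then $|\lambda_k-x|\asymp|\lambda_k-z_j|$ for $k\neq n$. Since $\im m(z_j)=\Delta_j(\beta+\sum\sigma_k|\lambda_k-z_j|^{-2})$, it follows that $m_n'(x)\leq C/\Delta_j$ and $|m_n(x)-m_n(z_j)|\leq C$. Also $|m_n(z_j)|\leq C$ by \eqref{eq:limit}. Thus
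\begin{equation}\label{eq:local}
|m_n(x)|\leq C,\qquad0\leq m_n'(x)\leq C/\Delta_j .
\end{equation}

(a) Take $m_0=i\pi$, so that $w=1$ and $\sigma_n\asymp\Delta_j$. By \eqref{eq:local},
\[
m'(x)\asymp\frac{\Delta_j}{(x-\lambda_n)^2},\qquad1+m(x)^2\asymp\frac{\Delta_j^2}{(x-\lambda_n)^2},
\]
with constants depending only on $Q$. Hence $\varphi'(x)\asymp1/\Delta_j$.

(b) The conditions are necessary by Lemma \ref{lem:gamma}. For the converse we may assume $\lambda_1=0$ and $\delta\geq1$. The Herglotz function
\[
H(z)=\sum_{j\geq2}\int_{\lambda_j-1/2}^{\lambda_j}\frac{dt}{t-z}
\]
maps $(-\infty,0]$ into $(0,R]$, where $R=H(0)<\infty$. Let $\Phi$ be the conformal map of $\C_+$ onto the upper half of the unit disc which is inverse to $\zeta\mapsto2R\zeta/(1+\zeta^2)$. It is real on $[-R,R]$ and tends to $i$ at infinity. Hence $\im\Phi\geq c$ on the line $\im z=\pi$. Take $m_0=\Phi\circ H$. Then $w=0$ on the negative axis. Moreover $w_j\geq c$ for all $j$, because $\im H=\pi$ on a subinterval of $I_j$ of length $1/2$. After adding a unit mass at $\lambda_1$, which does not affect \eqref{eq:limit} or \eqref{eq:local}, we have $c\leq\sigma_n\leq Cd_n$ and $|h_n|\leq C$ for all $n$. Lemma \ref{lem:sufficient} completes the proof.
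\end{proof}

\section{Separation of Zeros}

We turn to Theorem \ref{thm:zeros}. After an affine change of variable we may assume $\xi=0$ and $\norm{\varphi'}_\infty=1$. Put $r=\min(p,1/2)$. As in \cite{BCOS,Ber}, the starting point is the integral which appears when two zeros are varied. We show that it is positive whenever the zeros are close. The tool is the local Dirichlet integral of an outer function, for which see \cite{RS}.

\begin{lemma}\label{lem:repulsion}
Let $f\in\mathcal H^p(E)$ be a nonzero real entire function with only real zeros. If $a<b$ are zeros of $f$ and $b-a\leq r/6$, then
\[
\int_\R\frac{t^2|f(t)/E(t)|^p}{(t-a)(t-b)}\,dt>0 .
\]
\end{lemma}

\begin{proof}
Put $u(z)=|z|^2|f(z)/E(z)|^p$. In $\C_+$ we have $u=|h|^2$, where $h(z)=z(f(z)/E(z))^{p/2}$ and $h/(z+i)\in H^2$. Define
\[
F(z)=\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)u(t)\,dt,\qquad z\in\C_+ .
\]
Since $u$ is locally H\"older continuous, $F$ extends continuously to $\R$. Both $F$ and $h$ extend analytically across the real points where $u\neq0$. The integral in the lemma converges absolutely and equals $(F(b)-F(a))/(b-a)$. It is therefore enough to prove that $\re F'(x)>0$ at each $x\in(a,b)$ with $u(x)\neq0$.

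Suppose instead that $\re F'(x)\leq0$. As $h$ is the Poisson integral of its boundary values,
\[
\im F(x+iy)-\pi u(x+iy)=y\int_\R\frac{|h(t)-h(x+iy)|^2}{|t-x-iy|^2}\,dt .
\]
By the Cauchy-Riemann equations, $\partial_y\im F=\re F'$ and $\partial_yu=-p\varphi'u/2$ at $x$. Dividing by $y$ and using Fatou's lemma, we get
\[
\int_\R\frac{|h(t)-h(x)|^2}{(t-x)^2}\,dt\leq\frac{\pi p}2u(x).
\]
The function $(h(z)-h(x))/(z-x)$ belongs to $H^2$, so the pointwise estimate in $H^2$ gives
\[
|h(z)-h(x)|^2\leq\frac{p|z-x|^2}{8\im z}\,u(x).
\]
For $z=x+re^{i\theta}$ with $0<\theta<\pi$, it follows that
\[
\log\frac{u(z)}{u(x)}\leq2\sqrt{\frac{pr}{8\sin\theta}}\leq\frac p{\sqrt{2\sin\theta}} .
\]
The mean of the right side over $(0,\pi)$ is at most $\sqrt2\,p$.

For real $s\neq0$, the bounded function $(\Theta(z+s)-\Theta(z))/s$ has modulus at most $1$ on $\R$, and hence in $\C_+$. Thus $|\Theta'|\leq1$ in $\C_+$, and $|\Theta(z)|\geq1/2$ for $0\leq\im z\leq r$. Consequently $E$ has no zeros in the disc $|z-x|\leq r$, and $u(\overline z)=u(z)|\Theta(z)|^{-p}\leq2^pu(z)$ in its upper half. The function $\log u(z)-p\log|z-a|$ is subharmonic in this disc, and the mean value inequality gives
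\[
\log\frac r{x-a}\leq\sqrt2+\frac{\log2}2<\log6 .
\]
This contradicts $x-a<r/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $f$ be extremal. We first recall from \cite{BCOS,Ber} why $f$ is real entire with real zeros. If $f\neq f^{\#}$, then $(f+f^{\#})/2$ has smaller norm. If $f=f^{\#}$ has a nonreal zero $\zeta$, then multiplication by $1-sz^2/((z-\zeta)(z-\overline\zeta))$ with a small $s>0$ reduces the norm.

Suppose $a\leq b$ are zeros with $b-a<r/6$, where $a=b$ stands for a multiple zero. Note that $a,b\neq0$. Put
\[
q_s(z)=(z-a)(z-b)-sz^2,\qquad f_s=fq_s/q_0,\qquad N(s)=\norm{f_s/E}_p^p .
\]
Then $f_s\in\mathcal H^p(E)$ and $f_s(0)=1$. For small $s>0$ the polynomial $q_s$ has real zeros $a_s<b_s$ with $b_s-a_s<r/6$. For almost every $t$, the function $s\mapsto|q_s(t)|^p$ is absolutely continuous with derivative $-pt^2|q_s(t)|^p/q_s(t)$. Hence, for small $0<s_1<s_2$,
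\[
N(s_2)-N(s_1)=-\int_{s_1}^{s_2}\frac p{1-s}\int_\R\frac{t^2|f_s(t)/E(t)|^p}{(t-a_s)(t-b_s)}\,dt\,ds .
\]
Fubini's theorem applies because $b_s-a_s$ is bounded below on $[s_1,s_2]$ and $|t|^{p-1}$ is locally integrable. By Lemma \ref{lem:repulsion} the right side is negative. Since $N$ is continuous at $0$ by dominated convergence, $N(s)<N(0)$ for small $s>0$. This contradicts the extremality of $f$.
\end{proof}

\section{Model Spaces}

We end by restating the main results for the model space $K_\Theta=H^2\ominus\Theta H^2$, which is the image of $\mathcal H^2(E)$ under division by $E$. Up to a constant factor, $\sum\sigma_n\delta_{\lambda_n}$ is a Clark measure of $\Theta$, and $|\Theta'|=\varphi'$ on the real line. Lemmas \ref{lem:necessary} and \ref{lem:sufficient} combine to give
\[
\norm{\Theta'}_\infty\asymp\sup_n\Big(\frac{1+h_n^2}{\sigma_n}+\frac{\sigma_n}{d_n^2}\Big)
\]
with absolute constants. The closest earlier result of this type that we know is Bessonov's description of the Clark measures of one-component inner functions in the disc \cite{Bes}. It requires masses comparable to the adjacent gaps, and a bounded discrete Hilbert transform. The proof of Theorem \ref{thm:comparable}(a) shows that, on the line, such masses exist for every two-sided sequence with comparable gaps.

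When $\Theta'$ is bounded we have $\beta=0$, so the reproducing kernels at the points of $\Lambda$ form an orthogonal basis of $K_\Theta$ by Clark's theorem \cite{Cl}. In view of \cite{Dy1}, Theorem \ref{thm:main} thus describes the infinite sequences which carry a Clark basis of some model space contained in $H^\infty$.

\end{document}
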